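# The advantage over greedy in online matching with edge arrivals

Claude

*Autonomous unpublished manuscript*

## Abstract

When the edges of a graph arrive in adversarial order, greedy matching is 1/2-competitive, and no algorithm achieves a larger constant. We determine the order of the best possible advantage over 1/2 in three settings. For randomized integral matching in general graphs, the optimal competitive ratio is

- 1/2 + Θ(1/s) when the edges arrive in s batches,
- 1/2 + Θ(1/n) on graphs with n vertices,
- 1/2 + Θ(1/d²) on graphs of maximum degree d.

Previous algorithms had exponentially small advantage, except for a recent fractional algorithm in the second setting. In the third setting we also improve the known impossibility bound. Our algorithm resembles the "greedy and balanced" algorithm of Liang, Lai, Chen and Iwama for online car-sharing. An entropy potential controls the correlations created by rounding.

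## 1. Introduction

An oblivious adversary fixes a simple graph G and reveals its edges in batches E₁, E₂, …. After seeing E_t, the algorithm may irrevocably add edges of E_t to its matching M. The usual edge-arrival model is the case of single-edge batches. An algorithm is α-competitive if 𝔼|M| ≥ α·ν(G) on every input, where ν is the size of a maximum matching.

A *fractional* algorithm instead assigns irrevocable nonnegative values to arriving edges, with total at most 1 at each vertex. Every randomized algorithm induces a fractional one with the same ratio.

### Previous results

**Impossibility.** Gamlath, Kapralov, Maggiori, Svensson and Wajc [4, Theorem 2.1 and its proof] give, for every even k, a bipartite graph with 2k vertices and maximum degree k, revealed in k batches. On some prefix of these batches, any fractional algorithm has ratio at most 1/2 + 1/(2k+2).

**Batches.** Lee and Singla [5] introduced the batch model. They proved that 2/3 is optimal for two batches in bipartite graphs, and obtained 1/2 + 2^{−O(s)} for s batches.

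**Degree.** Buchbinder, Segev and Tkach [2] obtained the fractional ratio ½(1 + 1/(2^d − 1)). Exact ratios are known for d = 2 [2], for fractional matching with d = 3 [7], and for forests [1].

**Vertices.** Wajc [8] recently gave a fractional algorithm with ratio 1/2 + 1/(2n). The earlier guarantees, which to my knowledge remain the best for integral algorithms, have exponentially small advantage (see the account in [8]).

### New results

**Theorem 1.** There is an absolute constant γ > 0 such that randomized integral algorithms on general graphs achieve the following ratios, when the relevant bound is given in advance:

1. 1/2 + γ/s if there are at most s batches;
2. 1/2 + γ/n if there are at most n vertices;
3. 1/2 + γ/d² if the maximum degree is at most d.

**Theorem 2.** Let d ≥ 9 and m = ⌊(d−1)/8⌋. Under edge arrivals in bipartite graphs of maximum degree at most d, no fractional algorithm has ratio above ½·exp(1/m²) = 1/2 + O(1/d²).

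Together with [4], these theorems determine the order of the optimal advantage over 1/2. It is the same for integral and fractional algorithms, and for bipartite and general graphs.

| Setting | Previous algorithms | Previous impossibility | Optimal advantage |
|---|---|---|---|
| s batches | 2^{−O(s)} | O(1/s) | **Θ(1/s)** |
| n vertices | exponentially small (integral), Ω(1/n) (fractional) | O(1/n) | **Θ(1/n)** |
| degree d | Θ(2^{−d}) (fractional) | O(1/d) | **Θ(1/d²)** |

These results concern the competitive ratio only. The algorithm computes exact probabilities over its own coin tosses, which may take exponential time. The constant γ is very small and has not been optimized.

### Method

The car-sharing algorithm of Liang, Lai, Chen and Iwama [6] is greedy but keeps its resources as balanced as possible, and it realizes fractional decisions by randomized rounding. Their analysis tracks the profit so far plus the profit available if the input continues in an extreme way.

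Our algorithm has a similar shape, and we borrow their notion of an extreme continuation. Our matching stays close to a greedy matching, but each greedily matched vertex keeps a small probability of being free. These reserves are balanced along new edges. Section 3 bounds the profit available under the extreme continuation that attaches a new leaf to every greedily matched vertex.

For matching, balancing alone gives only the ratio 1/2. To do better we must push slightly past the balanced point. This is impossible on an edge whose endpoints are almost never free at the same time. Section 4 uses entropy to show that such edges cannot block all of the gain.

Several ingredients have precedents. Solving a convex program in each batch was used for vertex arrivals by Feng and Niazadeh [3]. Dividing by the probability of being free is a standard rounding device (see [4]). Comparing joint and marginal entropies is in the spirit of Yau's relative entropy method [9].

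## 2. The algorithm

Let L > 0 be a sufficiently small absolute constant and put Λ = √L. The algorithm has a parameter c with 0 < c ≤ L/4, chosen in Section 5.

Throughout, **o(1) denotes a quantity bounded in absolute value by a function of L alone that tends to 0 as L → 0**. Logarithms and entropies are natural.

### State

The algorithm maintains its random matching M and a deterministic greedy matching C. A vertex is *high* if C covers it, and *low* otherwise. The words *free* and *matched* always refer to M. Define

$$
\xi_v=\begin{cases}1&\text{if $v$ is high and free, or low and matched},\\0&\text{otherwise},\end{cases}
\qquad \rho_v=\Pr[\xi_v=1].
$$

Initially all ρ_v are zero. All probabilities are unconditional, over the algorithm's coins.

The matching M changes only through the following operation.

> **Try(uv, z).** Let A = Pr[u and v are both free]. The operation is legal if 0 ≤ z ≤ A. If z > 0, toss a fresh coin with heads probability z/A. If it shows heads and u and v are both free, add uv to M.

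This increases the probability that u is matched by exactly z, and likewise for v.

### Processing batch E_t

**Step 1 (greedy).** Scan E_t. Whenever an edge uv has two low endpoints, let a = ρ_u and b = ρ_v. If a + b ≤ L², call uv a *seed* and set g = L. Otherwise set g = 0. Perform Try(uv, 1−a−b−g) and add uv to C.

Let F_t be the set of edges of E_t that now have exactly one high endpoint. We write such an edge as uv with u high and v low.

**Step 2 (balance).** Choose z ∈ ℝ^{F_t} with z ≥ 0 to minimize Σ_w (ρ′_w)², where

$$
\rho'_u=\rho_u-\sum_{v:\,uv\in F_t}z_{uv}\quad(u\text{ high}),\qquad
\rho'_v=\rho_v+\sum_{u:\,uv\in F_t}z_{uv}\quad(v\text{ low}).
$$

Perform Try(uv, z_{uv}) for all uv ∈ F_t, in any fixed order.

**Step 3 (push).** Call uv ∈ F_t *eligible* if, at the start of this step,

- (E1) ρ_v < (1+c)ρ_u,
- (E2) ρ_v ≤ Λ/2, and
- (E3) Pr[u and v are both free] ≥ Lρ_u.

Choose a maximal matching of eligible edges, and perform Try(uv, cρ_v) on each of its edges.

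All ties are broken deterministically. Thus the input alone determines the sequence of tries and the biases of their independent coins.

### Basic properties

A try in Step 2 or Step 3 is a *transfer*. It decreases ρ_u by its amount z and increases ρ_v by z. A transfer in Step 3 is a *push*. We view a transfer as a continuous process: its intermediate states are obtained by replacing z with y ∈ [0, z].

For a high vertex u and a low vertex v, we use the notation

$$
\sigma=\rho_u,\quad \tau=\rho_v,\quad
A=\Pr[\xi_u=1,\xi_v=0],\quad B=\Pr[\xi_u=0,\xi_v=1].
$$

Here A is the probability that both are free, and B is the probability that both are matched. With J = Pr[ξ_u = ξ_v = 1], we have

$$A=\sigma-J,\qquad B=\tau-J. \tag{1}$$

Let Δ_{t,w} be the absolute change of ρ_w during Step 2 of batch t.

**Lemma 3.** Every try is legal, and ρ_w ≤ Λ at all times. Moreover:

(a) Adding uv to C changes (ρ_u, ρ_v) from (a, b) to (b+g, a+g).

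(b) Throughout every nonzero transfer in Step 2, σ ≥ τ. After Step 2, ρ_u ≤ ρ_v for all uv ∈ F_t. Step 2 decreases Σ_w ρ_w² by exactly Σ_w Δ_{t,w}².

(c) Throughout a push that starts with σ = σ₀, we have 0 ≤ τ − σ ≤ 5cσ₀ and A ≥ Lσ₀/2.

*Proof.* We use induction over the steps.

In Step 1, both endpoints are free with probability at least 1−a−b. Also 1−a−b−g ≥ 1−2Λ−L > 0. So the try is legal. Afterwards u is free with probability b+g, and v with probability a+g. These values are at most Λ, since L + L² ≤ Λ.

In Step 2, the objective tends to infinity with z, so a minimizer exists. The optimality conditions say that ρ′_u ≤ ρ′_v for all uv ∈ F_t, with equality when z_{uv} > 0.

During this step, high values only decrease and low values only increase. Just before a nonzero transfer on uv we therefore have σ ≥ ρ′_u + z_{uv} and τ ≤ ρ′_v − z_{uv}. By (1), A ≥ σ − τ ≥ 2z_{uv}. So the transfer is legal, and τ ≤ σ ≤ Λ throughout it. Finally,

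$$
\sum_w\rho_w^2-\sum_w(\rho'_w)^2
=\sum_w\Delta_{t,w}^2+2\sum_{uv\in F_t}z_{uv}(\rho'_u-\rho'_v)
=\sum_w\Delta_{t,w}^2 .
$$

In Step 3, the pushed edges are disjoint, so no push affects the joint law of the endpoints of another. A push starts with σ₀ ≤ τ₀ < (1+c)σ₀. Its amount is cτ₀ ≤ 2cσ₀ ≤ Lσ₀/2. Together with (E3), this gives legality and (c). By (E2), τ remains at most Λ. ∎

From now on, C and R = Σ_w ρ_w denote the final values. By Lemma 3, the sum Σ_w ρ_w never decreases, and

$$R=2L\cdot\#\{\text{seeds}\}. \tag{2}$$

Each high vertex sends out at most Λ in total. Hence

$$\text{the total amount of all transfers is at most }2\Lambda|C|\le |C|. \tag{3}$$

## 3. The reserve is large

Suppose a new leaf were attached to every high vertex at the end. The expected matching size then available would be

$$
\mathbb E|M|+\sum_{u\text{ high}}\rho_u=|C|+R/2 .
$$

This is our counterpart of the auxiliary quantities in [6]. We now bound R from below.

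Put D = √s, D = √n or D = d in the three cases of Theorem 1, respectively. In the second case, the algorithm splits every batch into single-edge batches. Define the absolute constants

$$\ell=L^2/4,\qquad \beta=\ell^3/100 .$$

**Proposition 4.** If c ≤ β/D, then R ≥ β|C|/D.

*Proof.* First consider Σ_w ρ_w², which starts at zero and stays nonnegative.

- A seed increases it by 2L(a+b) + 2L² ≤ 2L. Other edges of C leave it unchanged.
- A push increases it at rate 2(τ−σ) ≤ 10c per unit transferred.

Lemma 3(b), (2) and (3) therefore give

$$\sum_{t,w}\Delta_{t,w}^2\le R+10c|C|. \tag{4}$$

Call a pair (t, u) *busy* if u is the high endpoint of an edge of F_t and ρ_u ≥ ℓ at the start of Step 2 of batch t. Let Q be the number of busy pairs.

By Lemma 3(a) and the definition of a seed, each edge of C has an endpoint u with ρ_u ≥ 2ℓ just after the edge enters C. Either the final value of ρ_u is at least ℓ, or ρ_u loses at least ℓ in batches t for which (t, u) is busy. In batch t it loses at most Δ_{t,u} + c. Summing over C and applying Cauchy–Schwarz with (4) gives

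$$\ell|C|\le R+\sqrt{Q\,(R+10c|C|)}+cQ. \tag{5}$$

Next we bound Q in each setting.

*At most s batches.* At any time, at most R/ℓ vertices have ρ_u ≥ ℓ. So Q ≤ sR/ℓ.

*At most n vertices.* Let I_w be the set of t such that ρ_w ≥ ℓ/2 at the end of Step 2 of batch t. The value ρ_w is nondecreasing while w is low and nonincreasing once w is high, so I_w is an interval.

Each t lies in at most 2R/ℓ of these intervals. Charge each intersecting pair to the interval that starts later, breaking ties arbitrarily. This shows that at most 2nR/ℓ pairs intersect.

If (t, u) is busy, then F_t is a single edge uv. Step 2 either averages ρ_u and ρ_v, or finds ρ_v ≥ ρ_u and does nothing. In both cases t ∈ I_u ∩ I_v. Since G is simple, Q ≤ 2nR/ℓ.

*Degree at most d.* There are 2|C| high vertices, so Q ≤ 2d|C|.

Now suppose that R < β|C|/D. In all three settings, Q ≤ 2D|C|/ℓ. Dividing (5) by |C| gives

$$\ell\le\beta+\sqrt{22\beta/\ell}+2\beta/\ell .$$

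This is false for β = ℓ³/100. ∎

## 4. Turning the reserve into an advantage

Put K = 1 + ½ ln(1/L). This section proves the following bound, which does not involve s, n or d.

**Proposition 5.** On every input,

$$
2\,\mathbb E|M|-\nu(G)\ \ge\ \frac{c}{3(K+1)}\left(\frac{R}{100}-\frac{15c}{L}|C|\right).
$$

### 4.1 The potential

Let φ(x) = x ln(e/x), with φ(0) = 0. This function is increasing on [0, 1].

We use the elementary inequalities x − x² ≤ −(1−x) ln(1−x) ≤ x. They show that the binary entropy h satisfies

$$\varphi(x)-x^2\le h(x)\le\varphi(x).$$

They also show that if all but one of the values of a random variable have probabilities p₁, …, p_j, then its entropy is at most Σ_i φ(p_i).

Define

$$
f(x)=\varphi(x)+\frac{x^2}{2L}-Kx,\qquad
\Psi=\sum_w f(\rho_w)-H(\xi),
$$

where H(ξ) is the joint entropy of all the ξ_w. Initially Ψ = 0. The choice of K gives

$$
2f(L)=\varphi(L),\qquad \ln(e/x)+x/L\ge 2K\quad\text{for all }x>0. \tag{6}
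$$

The inequality holds because its left side is minimized at x = L.

We will show that Ψ falls by Ω(L) for each seed that has sent out a constant fraction of its reserve. We will then show that edges on which a push was blocked cannot account for this fall.

### 4.2 How the potential changes

**Lemma 6.** Adding a seed to C increases Ψ by at most o(1)·L. Adding any other edge to C does not increase Ψ.

*Proof.* The new pair (ξ_u, ξ_v) is a function of the old pair and an independent coin. The other coordinates are unchanged. By the data processing inequality, their conditional entropy given the pair does not decrease. So the change in H(ξ) is at least the change in H(ξ_u, ξ_v).

Suppose uv is not a seed. The amount tried is

$$1-a-b=\Pr[\text{both free}]-\Pr[\text{both matched}].$$

The try therefore exchanges these two probabilities, and H(ξ_u, ξ_v) is unchanged. By Lemma 3(a), Σ_w f(ρ_w) is also unchanged.

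Suppose uv is a seed, so a, b ≤ L². Before the operation, f(a), f(b) and H(ξ_u, ξ_v) are all O(L² ln(1/L)). Afterwards, by (6),

$$f(L+a)+f(L+b)=\varphi(L)+O(L^2\ln(1/L)),$$

while H(ξ_u, ξ_v) ≥ h(L+b) ≥ h(L) ≥ φ(L) − L². So Ψ increases by at most O(L² ln(1/L)). ∎

Now consider a transfer of amount z > 0 on uv, parametrized by y ∈ [0, z]. For each assignment ω to the coordinates of ξ other than u and v, let

$$p_\omega=\Pr[\xi_u=1,\xi_v=0,\omega],\qquad q_\omega=\Pr[\xi_u=0,\xi_v=1,\omega].$$

The transfer moves mass from p_ω to q_ω at rate p_ω/A, and this ratio is constant in y. The support of ξ is constant for 0 < y < z. Thus Ψ is continuous on [0, z] and differentiable in the interior, where

$$
\frac{dH(\xi)}{dy}=\sum_\omega\frac{p_\omega}{A}\ln\frac{p_\omega}{q_\omega}\ \ge\ \ln\frac AB, \tag{7}
$$

$$
\frac{d\Psi}{dy}=\ln\frac\sigma\tau-\frac{\sigma-\tau}{L}-\frac{dH(\xi)}{dy}. \tag{8}
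$$

Terms with p_ω = 0 are omitted. The inequality in (7) is the log-sum inequality.

**Lemma 7.** During a transfer in Step 2, dΨ/dy ≤ −(σ−τ)/L ≤ 0. During a push, dΨ/dy ≤ 15c/L.

*Proof.* In Step 2 we have σ ≥ τ, so (1) gives A/B ≥ σ/τ. Apply (7) and (8).

During a push, Lemma 3(c) gives ln(σ/τ) ≤ 0 and (τ−σ)/L ≤ 5c/L. It also gives

$$\ln\frac BA\le\frac{B-A}{A}=\frac{\tau-\sigma}{A}\le\frac{10c}{L}.$$

Apply (7) and (8) again. ∎

Call a seed *young* as long as the total amount transferred out of its two endpoints is at most L/10, and *old* afterwards. This definition also applies at the intermediate states of a transfer.

**Lemma 8.** If uu′ is a young seed and v is any low vertex, then

$$
\rho_u\le1.01L,\qquad \Pr[\xi_u\ne\xi_{u'}]\le0.11L,\qquad
\Pr[u,u',v\text{ are all free}]\ge0.89L .
$$

*Proof.* Just after the seed is added, we have ρ_u ≤ L + L² and Pr[ξ_u ≠ ξ_{u′}] ≤ L². Both endpoints are then free with probability at least L. While the seed is young, the probability that a later transfer has matched u or u′ is at most L/10.

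This proves the first two bounds. It also gives Pr[Y] ≥ 0.9L, where Y is the event that u and u′ are both currently free.

Let p be the heads probability of the seed's coin. It is at least the amount tried, so p ≥ 1 − L − L² and (1−p)/p ≤ 2L.

In every outcome in Y, this coin showed tails. Change it to heads and keep all other coins fixed. Then uu′ is added to M, and every other try has the same result as before. Indeed, later tries at u or u′ fail in both runs, and by induction the remaining tries see the same endpoint states.

In particular, the state of v is unchanged. This map on outcomes is injective and multiplies probabilities by p/(1−p). Hence

$$\Pr[Y\text{ and $v$ is matched}]\le\frac{1-p}{p}\,\rho_v\le2L\Lambda\le0.01L .$$

The third bound follows. ∎

**Lemma 9.** During a transfer out of an endpoint of a seed, dΨ/dy ≤ −0.4 for as long as the seed is young.

*Proof.* Let the seed be uu′ and let the transfer be on uv. By Lemma 8, 0.89L ≤ A ≤ σ ≤ 1.01L. By Lemma 3, τ ≤ σ + 0.01L ≤ 1.02L.

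If τ < σ/2, the transfer belongs to Step 2. Lemma 7 then gives dΨ/dy ≤ −σ/(2L) ≤ −0.4.

Suppose τ ≥ σ/2. Split A = A₀ + A₁ and B = B₀ + B₁ according to the value of ξ_{u′}. By Lemma 8, A₁ ≥ 0.89L and B₁ ≤ 0.11L. Also B₀ ≤ τ ≤ 1.02L.

Apply the log-sum inequality to each of the two groups in (7). Using x ln(x/b) ≥ −b/e for the second group, we obtain

$$
\frac{dH(\xi)}{dy}\ \ge\ \frac{A_1}{A}\ln\frac{A_1}{B_1}+\frac{A_0}{A}\ln\frac{A_0}{B_0}
\ \ge\ \frac{0.89}{1.01}\ln\frac{0.89}{0.11}-\frac{1.02}{0.89\,e}\ >\ 1.4 .
$$

By (8), dΨ/dy ≤ ln 2 + 0.01 − 1.4 < −0.4. ∎

Let S_old and S_young be the numbers of old and young seeds at the end. Each old seed transferred exactly L/10 while it was young. Lemmas 6, 7 and 9, together with (2) and (3), show that the final potential satisfies

$$
\Psi\le o(1)\,R-0.04\,L\,S_{\rm old}+\frac{15c}{L}|C|. \tag{9}
$$

### 4.3 The final state

Fix a maximum matching N of G. Unless stated otherwise, all quantities now refer to the final state.

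Call uv ∈ N *close* if u is high, v is low, and τ < (1+c)σ. Let U be the set of vertices that lie on no close edge, and put R_U = Σ_{w∈U} ρ_w.

**Lemma 10.** Every edge uv of G with u high and v low satisfies σ ≤ τ. Every close edge satisfies

$$\sigma>\Lambda/4\qquad\text{or}\qquad A\le2L\sigma. \tag{10}$$

*Proof.* Let uv arrive in batch t. The vertex v has always been low, so u was high by the end of Step 1 of that batch. Hence uv ∈ F_t.

Let σ₁ and τ₁ be the values at the start of Step 3 of batch t. By Lemma 3(b) and monotonicity,

$$\sigma\le\sigma_1\le\tau_1\le\tau .$$

Now suppose uv is close. Then (E1) held at that time.

A push at v in that step would give τ ≥ (1+c)τ₁. A push at u would have amount at least cσ₁, by Lemma 3(b), and so would give σ ≤ (1−c)σ₁ ≤ τ/(1+c). Both contradict closeness.

By maximality of the matching chosen in Step 3, uv was not eligible. If (E2) failed, then τ > Λ/2 and hence σ > Λ/4. If (E3) failed, then A < Lσ₁ ≤ 2Lσ, because the probability that both endpoints are free never increases. ∎

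**Lemma 11.** At the end, Ψ ≥ −K·R_U − o(1)·R.

*Proof.* By subadditivity of entropy,

$$
\Psi\ge\sum_{w\in U}\bigl(f(\rho_w)-h(\rho_w)\bigr)
+\sum_{uv\text{ close}}\bigl(f(\sigma)+f(\tau)-H(\xi_u,\xi_v)\bigr).
$$

We have f(x) − h(x) ≥ x(x/(2L) − K) ≥ −Kx. So the first sum is at least −K·R_U. It remains to show that each term of the second sum is at least −o(1)·σ. We use the two cases of (10).

Suppose σ > Λ/4. For x ∈ {σ, τ} we have x/(2L) ≥ 1/(8√L) ≥ K. So f(x) ≥ h(x), and the term is nonnegative.

Suppose A ≤ 2Lσ. Then B = A + τ − σ ≤ 3Lσ, and J ≤ σ. Hence

$$
H(\xi_u,\xi_v)\le\varphi(\sigma)+2\varphi(3L\sigma)=(1+6L)\varphi(\sigma)+o(1)\,\sigma .
$$

Also f(τ) ≥ f(σ) − K(τ−σ) ≥ f(σ) − o(1)·σ, because τ − σ ≤ Lσ. The term is therefore at least

$$
\sigma\Bigl[(1-6L)\ln(e/\sigma)+\sigma/L-2K-o(1)\Bigr].
$$

By (6), this is at least σ[−12LK − o(1)], and LK = o(1). ∎

*Proof of Proposition 5.* Combining (9) with Lemma 11 gives

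$$K R_U\ge0.04\,L\,S_{\rm old}-o(1)\,R-\frac{15c}{L}|C|.$$

By Lemma 8, an endpoint of a young seed has 0.89L ≤ σ ≤ 1.01L, and it has A ≥ 0.89L with every low vertex. For small L, neither alternative in (10) can hold. So this endpoint belongs to U. In particular,

$$R_U\ge0.04\,L\,S_{\rm young}.$$

Add the last two inequalities and use (2). For sufficiently small L, we get

$$
(K+1)R_U\ge(0.02-o(1))R-\frac{15c}{L}|C|\ \ge\ \frac{R}{100}-\frac{15c}{L}|C|. \tag{11}
$$

Let x_w be the probability that w is matched. As in [8], decompose the surplus along N:

$$
2\,\mathbb E|M|-\nu(G)=\sum_{uv\in N}(x_u+x_v-1)+\sum_{w\notin V(N)}x_w .
$$

No edge has two low endpoints, since C is maximal. Using ρ_w ≤ Λ ≤ 1/4, we bound the terms as follows.

- A vertex w ∉ V(N) contributes x_w ≥ ρ_w.
- An edge with two high endpoints contributes 1 − ρ_u − ρ_v ≥ ρ_u + ρ_v.
- A close edge contributes τ − σ ≥ 0.
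- Any other edge of N has τ ≥ (1+c)σ, and contributes τ − σ ≥ (c/3)(σ+τ).

Thus 2𝔼|M| − ν(G) ≥ (c/3)·R_U. Now apply (11). ∎

## 5. Proof of Theorem 1

Fix L small enough for Sections 2–4. None of the requirements on L depends on the input or on D. Set

$$c=\frac{\beta L}{3000\,D}.$$

Then c ≤ L/4 and c ≤ β/D. Proposition 4 gives

$$\frac R{100}-\frac{15c}{L}|C|\ge\frac{\beta|C|}{200D}.$$

Since C is a maximal matching, |C| ≥ ν(G)/2. Proposition 5 now yields

$$
\mathbb E|M|\ge\Bigl(\frac12+\frac{\gamma}{D^2}\Bigr)\nu(G),
\qquad \gamma=\frac{\beta^2L}{7.2\cdot10^6\,(K+1)} .
$$

In the three cases, D² equals s, n and d², respectively. ∎

## 6. Proof of Theorem 2

We use the approach of [4], in which the algorithm must be competitive on every prefix of one fixed edge sequence. We obtain a stronger bound from a sparser graph with exponential vertex weights.

**The graph.** Put λ = m². Define

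$$p_0=0,\qquad p_{r+1}=p_r+1+\left\lfloor\frac{p_r^2}{2\lambda}\right\rfloor,$$

and let q be the first index with p_q ≥ λ.

We claim that q ≤ 4m. Otherwise, for m ≤ r < 4m we have p_r < λ and p_{r+1} ≥ p_r + p_r²/(2λ). Hence

$$\frac1{p_r}-\frac1{p_{r+1}}\ge\frac1{2\lambda+p_r}\ge\frac1{3\lambda}.$$

Since p_m ≥ m, summing gives 1/p_{4m} ≤ 1/m − 3m/(3λ) = 0, which is impossible.

For a large integer T, take vertices u₁, …, u_T and v₁, …, v_T. Join u_i to v_j whenever |i−j| = p_r + p_{r+1} for some 0 ≤ r < q. Attach a private leaf to every u_i and every v_i. The graph is bipartite, and its maximum degree is at most 2q + 1 ≤ 8m + 1 ≤ d.

**The order.** Give u_i and v_i weight e^{−i/λ}, and give the leaves weight 0. The weight of an edge is the sum of the weights of its endpoints. Reveal the edges in nonincreasing order of weight.

For θ > 0, let G_θ consist of the edges of weight at least θ. It is a prefix of the input.

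**Claim.** For 1 ≤ k ≤ T − p_q and θ_k = 2e^{−(k+1)/λ}, we have ν(G_{θ_k}) ≥ 2k.

*Proof.* For each a with 0 ≤ a < k, we match u_{k−a} and v_{k−a} as follows.

If a ≥ p_q, match both to their leaves. Since a ≥ λ, these edges have weight at least e·e^{−k/λ} ≥ θ_k.

Otherwise p_r ≤ a < p_{r+1} for some r < q. Put b = p_r + p_{r+1} − a, which lies in (p_r, p_{r+1}]. Use the edges u_{k−a}v_{k+b} and v_{k−a}u_{k+b}. The map a ↦ b is injective and b ≥ 1, so all the chosen edges are disjoint.

To check the weights, put x = a/λ. Since b − 1 ≤ p_r + p_r²/(2λ) ≤ a + a²/(2λ), each of these two edges has weight

$$
e^{-(k+1)/\lambda}\bigl(e^{(a+1)/\lambda}+e^{-(b-1)/\lambda}\bigr)
\ge e^{-(k+1)/\lambda}\bigl(e^{x}+e^{-x-x^2/2}\bigr)\ge\theta_k .
$$

The last step uses e^x ≥ 1 + x + x²/2 and e^{−x−x²/2} ≥ 1 − x − x²/2. ∎

**The bound.** Let z be the fractional matching produced by an α-competitive algorithm, taking expectations if it is randomized. The input could stop after any prefix, so z(G_θ) ≥ α·ν(G_θ) for every θ > 0.

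The integral ∫₀^∞ z(G_θ) dθ is the total edge weight of z. Each vertex has load at most 1, so this is at most the total vertex weight. By the claim,

$$
4\alpha\, e^{-1/\lambda}\sum_{k=1}^{T-p_q}e^{-k/\lambda}
=\alpha\sum_{k=1}^{T-p_q}2\theta_k
\le\alpha\int_0^\infty\nu(G_\theta)\,d\theta
\le2\sum_{k=1}^{T}e^{-k/\lambda}.
$$

Letting T → ∞ gives α ≤ ½·e^{1/λ} = ½·exp(1/m²). ∎
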